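\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\ad}{ad}

\usepackage{hyperref}
\begin{document}

\title[Dynamical symmetry of generalized MICZ-Kepler problems]
{A Short Proof of the Dynamical Symmetry of the Even-Dimensional
Generalized MICZ-Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Meng proved that the bound states of a generalized MICZ-Kepler problem in
dimension $2n\ge 4$ carry a unitary highest weight representation of
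$\widetilde{\Spin}(2,2n+1)$, and he determined its restrictions to two
subgroups. We give a short proof of the whole theorem, with the same action
and for both magnetic charges at once. The long verification of the
commutation relations is replaced by a count of degrees and two commutators
of operators of order at most one. No gauge potential or curvature identity
is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Kepler problem keeps its hidden symmetry when a magnetic monopole is
placed at the center of force, provided a suitable inverse square potential
is added. The resulting systems are the MICZ-Kepler problems of McIntosh and
Cisneros \cite{MC70} and Zwanziger \cite{Z68}, whose conformal symmetry was
found by Barut and Bornzin \cite{BB71}. Iwai \cite{Iwai90} gave an analogue
in dimension five, and Meng \cite{M05} gave analogues in all dimensions
greater than two. The representations formed by their bound states were
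identified by Meng and Zhang \cite{MZ07} in odd dimensions and by Meng
\cite{M07} in even dimensions.

Our aim is to give a simpler proof of the main theorem of Ref.~\cite{M07}.
Throughout, $n\ge2$ is an integer, $\mu$ is $0$ or $1/2$, and for integers
$l\ge0$ we put
$$
l_\mu=l+\mu+n-\tfrac32,\qquad \nu_l=l_\mu+1 .
$$
Let $G=\widetilde{\Spin}(2,2n+1)$ be the four-fold cover of
$\mr{SO}_0(2,2n+1)$ with maximal compact subgroup
$K=\Spin(2)\times\Spin(2n+1)$. The following modules will occur:
\begin{itemize}
\item $D_l$ --- for $\mu=0$, the irreducible $\Spin(2n)$-module of highest
weight $(l,0,\ldots,0)$; for $\mu=1/2$, the sum $D_l^+\oplus D_l^-$ of those
of highest weights $(l+\frac12,\frac12,\ldots,\frac12,\pm\frac12)$;
\item $D^l$ --- the irreducible $\Spin(2n+1)$-module of highest weight
$(l+\mu,\mu,\ldots,\mu)$;
\item $D(t)$ --- the character of $\Spin(2)$, or of its Lie algebra, of
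weight $t$;
\item $\mc D^-_{2\nu}$ --- the anti-holomorphic discrete series
representation of $\Spin(2,1)$ of highest weight $-\nu$.
\end{itemize}

\begin{Thm}[Meng]\label{main}
The Hilbert space $\ms H(\mu)$ of bound states of the generalized
MICZ-Kepler problem of dimension $2n$ and magnetic charge $\mu$ has the
following properties.

1) It carries a natural unitary action of $\Spin(2,1)\times\Spin(2n)$, in
which the second factor acts by the manifest rotations, and
$$
\ms H(\mu)=\hat\bigoplus_{l\ge0}\ \mc D^-_{2l_\mu+2}\otimes D_l .
$$

2) This action extends to a natural unitary action of $G$, which makes
$\ms H(\mu)$ the irreducible highest weight module of highest weight
$$(-(n+\mu-1/2),\mu,\ldots,\mu).$$
This module lies at the first reduction point in the classification of
Enright, Howe and Wallach \cite{EHW83}, and is not in the discrete series.

3) Its restriction to $K$ is
$$
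\ms H(\mu)=\hat\bigoplus_{l\ge0}\ D(-l_\mu-1)\otimes D^l .
$$
\end{Thm}

Here ``natural'' refers to a specific action: that of the differential
operators of Theorem \ref{sym}, carried to the bound states by rescaling
each energy level. It is the action of Ref.~\cite{M07}; see the appendix.

The main labor in the original proof is to show that these operators close
into $\frk{so}(2,2n+1)$. This is taken over from Ref.~\cite{MZ07}, where the
generators are written out in a local gauge and their commutators are checked
case by case, using a list of curvature identities from Ref.~\cite{M05}. The
later treatment of the classical problem \cite{M12} proceeds in the same way.
For $\mu=0$ one can instead use the $L^2$-model of the minimal representation
\cite{KM07,HKM11} or Jordan algebras \cite{M09}; see also the recent scalar
model of Bernstein and Subag \cite{BS26} in odd dimensions. For $\mu=1/2$ the
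representation has other known realizations \cite{EW97}, but we know of no
other proof that it is given by these operators.

The new step here is Lemma \ref{key}. It says that each coordinate function
$x_\alpha$ generates a three-dimensional module under the radial
$\frk{sl}(2)$. The reason is that the obstruction would have to lower the
angular momentum by two, whereas $x_\alpha$ can lower it only by one. Once
this is known, equivariance reduces all commutation relations to the values
of $[r\nabla_\alpha,x_\beta]$ and $[r\nabla_\alpha,r\nabla_\beta]$. The second
order operators of Runge-Lenz type are never written down. The space of
sections used in that lemma, multiplied by $e^{-r}$, is also the
Harish-Chandra module, so its invariance needs no analysis.

Several ingredients are borrowed. The radial $\frk{sl}(2)$ and the rescaling
are those of Refs.~\cite{BB71,MZ07,M07}, and the angular spectrum is found as
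in Ref.~\cite{M05}. The dual pair $\frk{sl}(2)\oplus\frk{so}(2n)$ is central
to Ref.~\cite{KM07}, and the form (\ref{bracket}) of the bracket is that of
Tits' construction \cite{Tits62}. Equivariance was used in
Refs.~\cite{M09,M12} to reduce a family of quadratic relations to a single
one. The arguments for Proposition \ref{module} are essentially those of
Ref.~\cite{M07}. No result of these papers is assumed, however. Beyond basic
representation theory, we use only the classical facts listed in subsection
\ref{facts}.

\vskip 10pt
Section \ref{review} describes the model and its angular part. Section
\ref{dyn} constructs the Lie algebra action. Section \ref{prelim} introduces
a unitary module and matches it with the bound states, and section
\ref{final} identifies this module and proves Theorem \ref{main}.

\section{Review of the model}\label{review}

\subsection{Generalized MICZ-Kepler problems}

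Write the points of $\bb R^{2n}_*=\bb R^{2n}\setminus\{0\}$ as $x=r\omega$
with $r=|x|$. Greek subscripts run from $1$ to $2n$. Let $\mathbf s$ be the
irreducible $\Spin(2n-1)$-module of highest weight $(\mu,\ldots,\mu)$. The
sections of the hermitian bundle
$$
\Spin(2n)\times_{\Spin(2n-1)}\mathbf s\longrightarrow \mr S^{2n-1}
$$
are the equivariant maps $\Spin(2n)\to\mathbf s$. The canonical connection
differentiates them along the left invariant vector fields orthogonal to
$\frk{so}(2n-1)$. For $\mu=1/2$ this is the spinor bundle with its
Levi-Civita connection.

Let $(\mc S^{2\mu},\nabla)$ be the pullback to $\bb R^{2n}_*$. Its fibers
along a ray are identified, and its Laplacian is
\begin{equation}\label{polar}
\Delta_\mu=\sum_\alpha\nabla_\alpha^2
=\partial_r^2+\frac{2n-1}{r}\,\partial_r+\frac1{r^2}\Delta_{\mr S},
\end{equation}
where $\Delta_{\mr S}$ is the connection Laplacian on the sphere.

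\begin{Def}[\cite{M05}]
The generalized MICZ-Kepler problem of dimension $2n$ and magnetic charge
$\mu$ is given by the hamiltonian
$$
H=-\frac12\Delta_\mu+\frac{c}{2r^2}-\frac1r,\qquad c=(n-1)\mu,
$$
on sections of $\mc S^{2\mu}$. The space $\ms H(\mu)$ is the closed span, in
$L^2(\mc S^{2\mu},d^{2n}x)$, of the square integrable solutions of
$H\psi=E\psi$, $E\in\bb R$.
\end{Def}

For vectors in a space with a symmetric bilinear form $(\,|\,)$, let
$u\wedge v$ be the skew map $w\mapsto(v|w)u-(u|w)v$. The manifest action of
$\Spin(2n)$ is $(g\psi)(x)=g\,\psi(g^{-1}x)$. We write $L_{\alpha\beta}$ for
the operator by which $e_\alpha\wedge e_\beta\in\frk{so}(2n)$ acts, so that
\begin{equation}\label{vector}
[L_{\alpha\beta},x_\gamma]
=\delta_{\beta\gamma}x_\alpha-\delta_{\alpha\gamma}x_\beta .
\end{equation}

\subsection{Classical facts}\label{facts}
We quote three groups of standard results.

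\smallskip
(F1) \emph{Branching rules and Casimir values} \cite{GW09}. An irreducible
module of highest weight $\lambda$ restricts to the multiplicity free sum of
the modules of highest weights $\sigma$, with $\sigma_i\in\lambda_1+\bb Z$,
such that
\begin{align*}
&\lambda_1\ge\sigma_1\ge\lambda_2\ge\cdots\ge\lambda_n\ge|\sigma_n|
&&\text{for }\Spin(2n+1)\supset\Spin(2n),\\
&\lambda_1\ge\sigma_1\ge\lambda_2\ge\cdots\ge\sigma_{n-1}\ge|\lambda_n|
&&\text{for }\Spin(2n)\supset\Spin(2n-1).
\end{align*}
The Casimir operator of $\frk{so}(m)$ acts on a highest weight vector of
weight $\lambda$ by $C_m(\lambda)=\sum_{i\ge1}\lambda_i(\lambda_i+m-2i)$.

\smallskip
(F2) \emph{The radial hydrogen equation} \cite[\S36]{LL77}. Let $\ell\ge1/2$
and $E$ be real. If
$$
-\frac12u''+\Big(\frac{\ell(\ell+1)}{2r^2}-\frac1r\Big)u=Eu
$$
has a nonzero solution in $L^2(0,\infty)$, then $E=-\frac12(\ell+k)^{-2}$
for an integer $k\ge1$, and that solution is unique up to a
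factor.\footnote{The exponents at $0$ are $\ell+1$ and $-\ell$, and
$\ell\ge1/2$ excludes the second. For $E\ge0$ the remaining solution
oscillates at infinity without decay. For $E=-\kappa^2/2<0$ it is
$r^{\ell+1}e^{-\kappa r}{}_1F_1(\ell+1-1/\kappa;2\ell+2;2\kappa r)$, which
grows exponentially unless the series terminates.}

\smallskip
(F3) \emph{Theorems of Harish-Chandra.} An irreducible admissible unitary
$(\frk g,K)$-module is the space of $K$-finite vectors of an irreducible
unitary representation of $G$ on its completion, and these vectors are
analytic \cite[Introduction]{KV95}. A unitary representation of highest
weight $\lambda$ is in the discrete series only if
$\langle\lambda+\rho,\theta^\vee\rangle<0$, where $\theta$ is the highest
root and $\rho$ is half the sum of the positive roots \cite{HC56}.

\subsection{Basic facts on the angular part}

\begin{Lem}\label{angular}
1) The space of $L^2$-sections over $\mr S^{2n-1}$ is
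$\hat\bigoplus_{l\ge0}D_l$.

2) On $D_l$ we have $-\Delta_{\mr S}+c=(l+\mu)(l+\mu+2n-2)$.

3) $\omega_\alpha D_l\subset D_{l-1}\oplus D_l\oplus D_{l+1}$, where
$D_{-1}=0$.

4) On sections of $\mc S^{2\mu}$ we have
$r^2\nabla_\beta=x_\beta\,r\partial_r+\sum_\gamma x_\gamma L_{\gamma\beta}$.
\end{Lem}

\begin{proof}
1) By Frobenius reciprocity and (F1), the highest weights that occur are
$\lambda=(l+\mu,\mu,\ldots,\mu,\pm\mu)$, each once.

2) By the definition of the connection, $-\Delta_{\mr S}$ is the difference
of the Casimir operators of $\frk{so}(2n)$ and $\frk{so}(2n-1)$. On $D_l$ it
is therefore
$$
(l+\mu)(l+\mu+2n-2)+\sum_{i=2}^n\mu(\mu+2n-2i)-\sum_{i=2}^{n}\mu(\mu+2n+1-2i).
$$
The two sums together contribute $-(n-1)\mu=-c$.

3) The module $\sum_\alpha\omega_\alpha D_l$ is a quotient of
$\bb C^{2n}\otimes D_l$, whose weights have first entry at most $l+\mu+1$.
So it lies in $\bigoplus_{k\le l+1}D_k$. This holds for every $l$ and
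$\omega_\alpha$ is hermitian, so $\omega_\alpha D_l\perp D_k$ for $k\le l-2$.

4) Rotations in a plane containing a point $p$ move the fiber over $p$ by
parallel transport, because their generator is orthogonal to the Lie algebra
of the stabilizer of $p$. Hence $\sum_\gamma p_\gamma L_{\gamma\beta}$, which
represents $p\wedge e_\beta$, acts at $p$ as the covariant derivative along
$-(p\wedge e_\beta)p=|p|^2e_\beta-p_\beta p$.
\end{proof}

\section{The dynamical symmetry}\label{dyn}

In this section all operators act on the space of sections
$\mc F=\bigoplus_l C^\infty(\bb R_+)\otimes D_l$ (an algebraic sum). Put
$$
X=-r\Delta_\mu+\frac cr,\qquad Y=r,\qquad T=r\partial_r+n-\frac12,\qquad
\Gamma=\frac12(X+Y).
$$
These operators commute with rotations. Eq.~(\ref{polar}) gives
\begin{equation}\label{sl2}
[T,Y]=Y,\qquad[T,X]=-X,\qquad[Y,X]=2T,
\end{equation}
so they span a Lie algebra $\frk s\cong\frk{sl}(2,\bb C)$. By part 2) of
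Lemma \ref{angular},
\begin{equation}\label{Xpower}
X(r^sf)=-(s-l-\mu)(s+l+\mu+2n-2)\,r^{s-1}f\qquad(f\in D_l).
\end{equation}
The coefficient vanishes at $s=l+\mu$. Therefore the space
$$
\mc P=\bigoplus_{l\ge0}r^{l+\mu}\,\bb C[r]\otimes D_l
$$
is stable under $\frk s$. By part 3) of Lemma \ref{angular}, it is also
stable under $x_\alpha=r\omega_\alpha$.

\begin{Lem}\label{key}
For each $\alpha$ there is a linear map $a\mapsto a_\alpha$ from $\frk s$ to
differential operators such that
\begin{equation}\label{triplet}
Y_\alpha=x_\alpha,\qquad T_\alpha=r\nabla_\alpha,\qquad
[a,b_\alpha]=[a,b]_\alpha\quad(a,b\in\frk s).
\end{equation}
\end{Lem}

\begin{proof}
Since $[Y,x_\alpha]=0$ and $[T,x_\alpha]=x_\alpha$, Eq.~(\ref{sl2}) gives the
usual formula
$$
[Y,(\ad X)^kx_\alpha]=k(3-k)(\ad X)^{k-1}x_\alpha .
$$
So the differential operator $N=(\ad X)^3x_\alpha$ commutes with $r$. It
therefore involves no $\partial_r$, and commutes with all functions of $r$.

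Now $N$ preserves $\mc P$, lowers the degree in $r$ by two, and changes $l$
by at most one. Thus
$$
N(r^{l+\mu}D_l)\subset
\mc P\cap r^{l+\mu-2}\,(D_{l-1}\oplus D_l\oplus D_{l+1})=0 .
$$
Multiplying by functions of $r$, we get $N=0$ on $\mc F$.

Hence $x_\alpha$ is the highest weight vector of a three-dimensional
irreducible $\frk s$-module, as is $Y$ in the adjoint module. Let
$a\mapsto a_\alpha$ be the isomorphism that sends $Y$ to $x_\alpha$. From
$T=-\frac12[X,Y]$ we get $T_\alpha=-\frac12[X,x_\alpha]=r\nabla_\alpha$.
\end{proof}

Give $\frk s$ the invariant form $(a|b)=-\frac12\mr{tr}(\ad a\,\ad b)$. Its
nonzero values on the basis are $(T|T)=-1$ and $(X|Y)=-2$. The real form
$\frk s_0=\mr{span}_{\bb R}\{iX,iY,T\}$ has the orthogonal basis $T$,
$\frac i2(X-Y)$, $i\Gamma$, with squares $-1,-1,1$. So we may take
$$
\frk g_0=\frk{so}(\frk s_0\oplus\bb R^{2n})
=\ad\frk s_0\,\oplus\,\frk{so}(2n)\,\oplus\,(\frk s_0\wedge\bb R^{2n})
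$$
as our model of $\frk{so}(2,2n+1)$. Let $\frk g$ be its complexification.

\begin{Thm}\label{sym}
The assignments
$$
\ad a\mapsto a,\qquad e_\alpha\wedge e_\beta\mapsto L_{\alpha\beta},\qquad
a\wedge e_\alpha\mapsto a_\alpha\qquad(a\in\frk s)
$$
define a representation of $\frk g$ on $\mc F$.
\end{Thm}

\begin{proof}
Brackets in $\frk g$ are given by
$[\xi,u\wedge v]=\xi u\wedge v+u\wedge\xi v$. Since rotations commute with
$\frk s$, applying $\ad X$ to Eq.~(\ref{vector}) shows that
\begin{equation}\label{vector2}
[L_{\alpha\beta},a_\gamma]
=\delta_{\beta\gamma}a_\alpha-\delta_{\alpha\gamma}a_\beta
\qquad(a\in\frk s).
\end{equation}
By Eqs.~(\ref{triplet}) and (\ref{vector2}), every bracket with an element of
$\ad\frk s\oplus\frk{so}(2n)$ is respected. The remaining brackets are
$$
[a\wedge e_\alpha,b\wedge e_\beta]
=\delta_{\alpha\beta}\,b\wedge a-(a|b)\,e_\alpha\wedge e_\beta .
$$
Here $b\wedge a=\ad[a,b]$: the two sides are proportional by Schur's lemma,
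and both $Y\wedge T$ and $\ad[T,Y]$ send $T$ to $-Y$. So we must show that
\begin{equation}\label{bracket}
[a_\alpha,b_\beta]=\delta_{\alpha\beta}[a,b]-(a|b)L_{\alpha\beta}.
\end{equation}

For fixed $\alpha$ and $\beta$, both sides are $\frk s$-equivariant linear
functions of $a\otimes b\in\frk s\otimes\frk s$. This module is the sum of
irreducible modules of dimensions $5$, $3$ and $1$. The tensor $T\otimes Y$
has nonzero components in the first two, namely its symmetric and
antisymmetric parts. The tensor $T\otimes T$ has a nonzero component in the
third, as $(T|T)\ne0$. These two tensors thus generate $\frk s\otimes\frk s$,
and it suffices to check Eq.~(\ref{bracket}) on them.

On $T\otimes Y$ it reads $[r\nabla_\alpha,x_\beta]=\delta_{\alpha\beta}\,r$,
which is the Leibniz rule.

On $T\otimes T$ it reads $[T_\alpha,T_\beta]=L_{\alpha\beta}$, and we may
assume $\alpha\ne\beta$. By part 4) of Lemma \ref{angular},
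$$
rT_\beta=x_\beta\,r\partial_r+\sum_\gamma x_\gamma L_{\gamma\beta}.
$$
Take the commutator with $T_\alpha=r\nabla_\alpha$, which commutes with
$x_\beta$ and with $r\partial_r$. By Eq.~(\ref{vector2}) the result is
$$
x_\alpha T_\beta+r[T_\alpha,T_\beta]=rL_{\alpha\beta}+x_\alpha T_\beta ,
$$
as required.\footnote{Building boosts from rotations and coordinates in this
way is known as the Gell-Mann formula; see Ref.~\cite{Hermann66}.}
\end{proof}

Note that the operators representing $\frk g_0$ are generated, as a real Lie
algebra, by $iX$, $iY$ and the $ix_\alpha$.

\section{Representation theory --- the preliminary part}\label{prelim}

\subsection{A unitary module}
Put
$$
\mc V=e^{-r}\mc P=\bigoplus_{l\ge0}U_l\otimes D_l,\qquad
U_l=e^{-r}r^{l+\mu}\,\bb C[r],
$$
with the inner product
$$
\langle\phi,\psi\rangle=\int_{\bb R^{2n}_*}(\phi,\psi)\,\frac{d^{2n}x}{r}.
$$

\begin{Prop}\label{unitary}
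1) The space $\mc V$ is stable under $\frk g$, and $\frk g_0$ acts on it by
skew-hermitian operators.

2) On $U_l\otimes D_l$ the algebra $\frk s$ acts through the first factor.
The $\frk s$-module $U_l$ is irreducible, and $\Gamma$ is diagonalizable on
it with simple eigenvalues $\nu_l,\nu_{l+1},\nu_{l+2},\ldots$
\end{Prop}

\begin{proof}
1) By Eq.~(\ref{polar}),
\begin{equation}\label{conj}
e^rYe^{-r}=Y,\qquad e^rTe^{-r}=T-Y,\qquad e^rXe^{-r}=X+2T-Y .
\end{equation}
So $\mc V$, like $\mc P$, is stable under the generators $X$, $Y$,
$x_\alpha$. The last two are clearly hermitian. For $X$, apply Green's formula
to $\langle\phi,X\psi\rangle=\int(\phi,(-\Delta_\mu+c/r^2)\psi)\,d^{2n}x$. The
boundary terms vanish in the limit, since they decay exponentially at
infinity and are $O(r^{2n-2})$ at the origin.

2) The first statement follows from Eq.~(\ref{polar}) and part 2) of Lemma
\ref{angular}. Conjugation by $e^r$ maps $\frk s$ onto itself, so
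irreducibility may be checked on $r^{l+\mu}\bb C[r]$. By Eq.~(\ref{Xpower}), a
suitable power of $X$ sends any nonzero element there to a nonzero multiple
of $r^{l+\mu}$, and the powers of $Y$ then produce a basis. Finally,
$e^r\Gamma e^{-r}=T+\frac12X$ is triangular in the basis $r^{l+\mu+j}$,
$j\ge0$, with the distinct diagonal entries $\nu_{l+j}$.
\end{proof}

Let $\mc V_I$ be the eigenspace of $\Gamma$ in $\mc V$ with eigenvalue
$\nu_I$. By the proposition, $\mc V=\bigoplus_{I\ge0}\mc V_I$ is an orthogonal
sum, and
\begin{equation}\label{level}
\mc V_I\cong D_0\oplus D_1\oplus\cdots\oplus D_I
\qquad\text{under }\Spin(2n).
\end{equation}

\subsection{Bound states and twisting}

\begin{Prop}\label{twist}
The bound state energies are $E_I=-\frac12\nu_I^{-2}$, $I\ge0$. Let $\ms H_I$
be the corresponding eigenspaces. Then
$$
(\tau\psi)(x)=\nu_I^{\,n+1/2}\,\psi(\nu_Ix)\qquad(\psi\in\ms H_I)
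$$
maps $\ms H_I$ onto $\mc V_I$, and $\tau$ extends to a
$\Spin(2n)$-equivariant unitary map from $\ms H(\mu)$ onto the completion of
$\mc V$.
\end{Prop}

\begin{proof}
We have $r(H-E_I)=\frac12(X+\nu_I^{-2}Y)-1$, and $X$, $Y$ are homogeneous of
degrees $-1$, $1$. So $H\psi=E_I\psi$ holds if and only if
$\phi(x)=\psi(\nu_Ix)$ satisfies $\Gamma\phi=\nu_I\phi$. The inverse
rescaling therefore embeds $\mc V_I$ in $\ms H_I$.

Conversely, let $\psi\neq0$ be a square integrable solution of $H\psi=E\psi$;
it is smooth by ellipticity. For $f\in D_l$, the function
$u(r)=r^{n-1/2}\int_{\mr S^{2n-1}}(f(\omega),\psi(r\omega))\,d\omega$ lies in
$L^2(0,\infty)$. It solves the equation in (F2) with $\ell=l_\mu\ge1/2$,
because
$$
(l+\mu)(l+\mu+2n-2)+(n-\tfrac12)(n-\tfrac32)=l_\mu(l_\mu+1).
$$
Hence $E=E_I$ for some $I$, only the $l\le I$ contribute to $\psi$, and for
each of them the radial function is fixed up to a factor. By
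Eq.~(\ref{level}), $\dim\ms H_I\le\dim\mc V_I$. So $\tau\ms H_I=\mc V_I$.

Let $\phi=\tau\psi\in\mc V_I$. The commutator $[\Gamma,T]=\Gamma-Y$ has
expectation zero in the eigenvector $\phi$ of $\Gamma$. Thus
$$
\nu_I\langle\phi,\phi\rangle=\langle\phi,Y\phi\rangle
=\int|\phi|^2\,d^{2n}x=\nu_I\int|\psi|^2\,d^{2n}x ,
$$
and $\tau$ is isometric on $\ms H_I$. The spaces $\ms H_I$ are mutually
orthogonal, by Green's formula as above, and rescaling commutes with
rotations. The last assertion follows.
\end{proof}

\section{Representation theory --- the final part}\label{final}

In our model, the Lie algebra of $K$ is
$$
\frk k_0=\bb R\ad(i\Gamma)\oplus\frk{so}(\bb Ri\Gamma\oplus\bb R^{2n})
=\frk{so}(2)\oplus\frk{so}(2n+1).
$$
The element $\ad(i\Gamma)$ rotates the negative definite plane
$(i\Gamma)^\perp\subset\frk s_0$ at unit speed. As in Ref.~\cite{M07}, the
first entry of a weight of $\frk g$ is the eigenvalue of $-\Gamma$, and the
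other $n$ entries form a weight of $\frk{so}(2n)$. Weights are ordered
lexicographically.

\subsection{$\mc V$ is a unitary highest weight module}

\begin{Prop}\label{module}
1) The action of $\frk k_0$ on $\mc V_I$ integrates to $K$, and
$\mc V_I\cong D(-\nu_I)\otimes D^I$.

2) $\mc V$ is an irreducible admissible unitary $(\frk g,K)$-module of highest
weight $(-\nu_0,\mu,\ldots,\mu)$.
\end{Prop}

\begin{proof}
1) The algebra $\frk{so}(2n+1)$ commutes with $\Gamma$, so it acts on the
finite-dimensional space $\mc V_I$. By Eq.~(\ref{level}) and (F1), $\mc V_I$
and $D^I$ are isomorphic under $\frk{so}(2n)$. This subalgebra contains a
Cartan subalgebra of $\frk{so}(2n+1)$. So the two $\frk{so}(2n+1)$-modules
have the same character and are isomorphic. The action integrates to $K$
because $\Spin(2n+1)$ is simply connected and $2\nu_I\in\bb Z$.

2) As $K$ is connected, part 1) and Proposition \ref{unitary} show that
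$\mc V$ is an admissible unitary $(\frk g,K)$-module, with greatest weight
$(-\nu_0,\mu,\ldots,\mu)$. By part 1), a nonzero submodule is a sum of some of
the $\mc V_I$. Fix $0\ne f\in D_0$. The irreducible $\frk s$-module
$U_0\otimes f$ has nonzero intersection with every $\mc V_I$. So the submodule
contains $U_0\otimes f$, and hence every $\mc V_I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{module} and (F3), the completion of $\mc V$ is the
irreducible unitary representation of $G$ of highest weight
$(-\nu_0,\mu,\ldots,\mu)$, where $\nu_0=n+\mu-1/2$. Transfer it to
$\ms H(\mu)$ by $\tau$. The subgroup $\Spin(2n)$ acts by the manifest
rotations, since its generators are the $L_{\alpha\beta}$ and $\tau$ is
equivariant. Part 3) of the theorem is now part 1) of Proposition
\ref{module}.

The connected subgroup of $G$ with Lie algebra $\ad\frk s_0$ is
$\Spin(2,1)$, and it commutes with $\Spin(2n)$. For $0\ne f\in D_l$, the space
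$U_l\otimes f$ is $\frk s$-stable and consists of analytic vectors, so its
closure is $\Spin(2,1)$-stable. By Proposition \ref{unitary}, this closure is
irreducible, with weights $-\nu_l,-\nu_l-1,\ldots$ As $2\nu_l\ge3$, it is the
discrete series representation $\mc D^-_{2\nu_l}$. This proves part 1).

To finish part 2), we locate the module in the diagram of Ref.~\cite{EHW83}.
For real $t$, let $M(t)$ be the generalized Verma module of highest weight
$\lambda=(-t,\mu,\ldots,\mu)$. Under $\frk k_0$,
$$
M(t)=\bigoplus_{k\ge0}D(-t-k)\otimes S^k(\bb C^{2n+1})\otimes D^0 .
$$
The diagram uses the coordinate
$z=\langle\lambda+\rho,\theta^\vee\rangle=2n+\mu-t$, and the first reduction
point is the least $z$ for which $M(t)$ is reducible.

The module $M(\nu_0)$ is reducible. Indeed, its term with $k=2$ contains
$D^0$, whereas the corresponding term of its quotient $\mc V$ is $D^2$.

Suppose that $M(t)$ is reducible for some $t>\nu_0$. It then has a highest
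weight vector of weight $(-t-k,\sigma)$, where $k\ge1$ and $\sigma$ is the
highest weight of a constituent of $S^k(\bb C^{2n+1})\otimes D^0$. Equating
the values of $C_{2n+3}$ at this weight and at $\lambda$ gives
$$
k(2t+k-2n-1)=C_{2n+1}(\mu,\ldots,\mu)-C_{2n+1}(\sigma).
$$
The entries of $\sigma$ are nonnegative and lie in $\mu+\bb Z$, so the right
side is at most $0$. The left side exceeds $k(k+2\mu-2)$. This forces $k=1$
and $\mu=0$. But then $\sigma=(1,0,\ldots,0)$ and the equation gives $t=0$, a
contradiction.

So the first reduction point is at $t=\nu_0$, that is, at $z=n+1/2$. Since
this number is positive, the representation is not in the discrete series, by
(F3). \qed

\appendix
\section{The geometric realization}

This appendix compares conventions and is not used above. Polynomials are
dense in $L^2(\bb R_+,r^ae^{-2r}dr)$ for $a\ge0$. By part 1) of Lemma
\ref{angular}, the completion of $\mc V$ is therefore all of
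$L^2(\mc S^{2\mu},d^{2n}x/r)$. Multiplication by $r^{-1/2}$ maps this space
unitarily onto $L^2(\mc S^{2\mu},d^{2n}x)$, and turns $Y$, $X$ and $T_\alpha$
into
$$
r,\qquad -\sqrt r\,\Delta_\mu\sqrt r+\frac cr,\qquad
\sqrt r\,\nabla_\alpha\sqrt r .
$$
These are the operators $\hat Y$, $\hat X$ and $i\hat\Gamma_\alpha$ that
generate the dynamical algebra of Ref.~\cite{M07}. Our $\Gamma$ becomes its
$\hat\Gamma_{-1}$, and $r^{-1/2}\tau$ is its twisting map. We have thus
obtained the same action on $\ms H(\mu)$, together with its realization on
all square integrable sections of $\mc S^{2\mu}$.

\end{document}
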